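\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ptr}{ptr}
\DeclareMathOperator{\rad}{rad}
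\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\title{\bf Lifting Degenerate Fusion Categories\\ over Their Grothendieck Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study spherical fusion categories in characteristic $p$ whose global
dimension may vanish. Suppose that the block of the $p$-adic Grothendieck ring
belonging to the dimension character is a discrete valuation ring $\cO$ and,
if $p=2$, that there is no faithful $\mathbb Z/2$-grading. We show that the
category lifts to characteristic zero, with universal deformation ring $\cO$.
As a consequence, a pivotal fusion category with $X\ot X\cong\one\oplus mX$ and
$m\ge2$ can exist only if $p$ is odd and $p^2\mid m^2+4$, or if $p=2$ and
$4\mid m$. This answers in part a question of Etingof, Ostrik and Venkatesh.
\end{abstract}

\section{Introduction}

Much of what is known about fusion categories in positive characteristic has
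been obtained by lifting them to characteristic zero.

The method goes back to \cite{EG}, where a semisimple and cosemisimple Hopf
algebra was shown to lift uniquely to the ring $W$ of Witt vectors. In
\cite{ENO} this was extended to {\em non-degenerate} fusion categories, that is,
to those whose global dimension $D$ is not zero. The lifting was proven to be
faithful in \cite{E}. Deformations of a fusion category are governed by the
Davydov--Yetter cohomology groups $H^3$ and $H^4$ \cite{CY,Da}. If $D\ne0$,
these groups vanish by an averaging argument in which one divides by $D$.

For {\em degenerate} categories the argument fails, and so does its conclusion.
The Fibonacci category in characteristic $5$ does not lift to $W$, because the
equation $d^2=1+d$ has no solution modulo $25$. It does lift to the ramified
ring $W[\sqrt5]$, which is its Grothendieck ring tensored with $W$. We know
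this lift because the category was constructed by reduction in the first place.

The lack of a lifting theorem is felt already when there are two simple objects
$\one$ and $X$. The fusion rule is then $X\ot X\cong\one\oplus mX$. In
characteristic zero Ostrik \cite{O} proved that $m\le1$. Etingof, Ostrik and
Venkatesh \cite[\S4.3]{EOV} asked whether $m\ge2$ can occur in positive
characteristic, and excluded it for {\em braided} categories. By \cite{ENO} an
example has to be degenerate. Gelaki \cite{G} has recently derived the resulting
congruence without assuming a braiding or a pivotal structure. In the pivotal
case degeneracy amounts to $p\mid m^2+4$, which leaves at least one prime for
every $m$.

We show that the behaviour of the Fibonacci category is general. Let $\cC$ be a
spherical fusion category, and suppose that the block of $K_0(\cC)\ot W$ which
carries the dimension character is a {\em discrete valuation ring} $\cO$. If
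$p=2$, suppose also that $\cC$ has no faithful $\mathbb Z/2$-grading. Then
{\em $\cC$ lifts to $\cO$, and $\cO$ is its universal deformation ring}
(Theorem \ref{main}). The case $\cO=W$ is exactly the non-degenerate one. The
hypotheses involve only the fusion rules and the dimensions, and no braiding is
needed.

In rank two it follows that a pivotal category with $m\ge2$ can exist only if
$p$ is odd and $p^2\mid m^2+4$, or if $p=2$ and $4\mid m$ (Theorem \ref{two}).
For example, $m=2,3,5,6,7,9,10$ are excluded in every characteristic. This falls
short of a complete answer to the question of \cite{EOV}: we decide neither the
pairs $(p,m)$ just described nor the non-pivotal case.

The proof uses the averaging map of \cite{ENO} without dividing by $D$. The
left regular representation of $\cC$ takes values in a category which always
lifts modulo $p^2$. When $D=0$, averaging turns this lift into a first order
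deformation of $\cC$ in characteristic $p$. Its dimension function can be read
off from the fusion rules, and it is not constant if $\cO$ is ramified. This
forces the cohomology to be periodic, with one-dimensional $H^3$ and $H^4$, and
the lift can then be built step by step.

Section \ref{preli} collects what we need about cohomology and deformations.
In Subsection \ref{aver} we study the regular representation and the averaging
map. In Subsection \ref{canon} we construct the first order deformation and
prove periodicity. Subsection \ref{lift} contains the lifting theorem, and
Subsection \ref{rank} the application to rank two. In the Appendix we prove a
known description of the cohomology in the form used here.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $W$ is
its ring of Witt vectors, $W_2=W/p^2W$, and $k[\eps]$ is the ring of dual
numbers.

\section{Preliminaries: Cohomology and deformations}\label{preli}

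We refer to \cite{EGNO} for the general theory. Let $\cC$ be a spherical fusion
category over $k$, which we take to be strict. We often write $AB$ for $A\ot B$.
Let $\Lambda$ be a set of representatives of the simple objects. We write $\Tr$
for the trace, $\ptr_Z$ for the partial trace over a right tensor factor $Z$,
and $d$ for the dimension. The trace pairing is non-degenerate, and $d(Z)\ne0$
for $Z\in\Lambda$. Put
\[ K=K_0(\cC)\ot_{\mathbb Z}W,\qquad
   R=\sum_{Z\in\Lambda}d(Z)\,Z\in K/pK,\qquad
   D=\sum_{Z\in\Lambda}d(Z)^2 . \]
The dimension is a ring homomorphism $d:K\to k$. Frobenius reciprocity gives
\begin{equation}\label{R}
 aR=d(a)R\quad(a\in K),\qquad d(R)=D .
\end{equation}

\begin{defi}
A {\em coefficient system} is a $k$-bilinear functor $M$ from
$\cC^{op}\times\cC$ to finite dimensional vector spaces, together with linear maps
\[ M(A,B)\to M(YA,YB),\ E\mapsto Y\ot E,\qquad
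   M(A,B)\to M(AY,BY),\ E\mapsto E\ot Y . \]
These are required to be natural in $A,B$, dinatural in $Y$, associative and
unital, and to commute with each other.
\end{defi}

These are the Tambara modules of \cite{PS}. They form a category equivalent to
the Drinfeld center $\cZ(\cC)$, a central object $N$ corresponding to
$M(A,B)=\Hom(A,BN)$. Indeed, by semisimplicity $M(A,B)=\Hom(A,G(B))$ for a lax
bimodule endofunctor $G$ of $\cC$. By rigidity $G$ is strong, and the bimodule
endofunctors form $\cZ(\cC)$ \cite[\S7.13]{EGNO}. The unit object corresponds to
the system $\Hom$. Recall that $\cZ(\cC)$ is a finite tensor category, so its
projective and injective objects coincide \cite{EO}.

Let $C^n(M)$ be the space of natural families
$E(A_1,\dots,A_n)\in M(A_1\cdots A_n,A_1\cdots A_n)$, with differential
\begin{align*}
 (\delta E)(A_0,\dots,A_n)={}&A_0\ot E(A_1,\dots,A_n)
   +\sum_{i=1}^n(-1)^iE(\dots,A_{i-1}A_i,\dots)\\
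   &+(-1)^{n+1}E(A_0,\dots,A_{n-1})\ot A_n .
\end{align*}
Its cohomology is denoted by $H^n(M)$, and $H^n=H^n(\Hom)$ is the
Davydov--Yetter cohomology. The space $H^1$ consists of the functions
$s:\Lambda\to k$ with $s(Z)=s(A)+s(B)$ whenever $Z$ occurs in $AB$. Hence
$H^1=0$ if and only if $\cC$ has no faithful $\mathbb Z/p$-grading.

We shall need the coefficient system
\[ I(A,B)=\Nat(A\ot-,\,B\ot-),\qquad
   (Y\ot E)_Z=1_Y\ot E_Z,\quad (E\ot Y)_Z=E_{YZ}. \]
The following is the semisimple case of results of \cite{GHS,FGS}. A proof is
given in the Appendix.

\begin{lemma}\label{ext}
The object $I$ of $\cZ(\cC)$ is injective, and
$H^n(M)\cong\Ext^n_{\cZ(\cC)}(\one,M)$ naturally in $M$.
\end{lemma}

By an {\em extension} of $\cC$ by $M$ we mean an additive $k$-linear monoidal
category $\cQ$ with a full, essentially surjective, $k$-linear monoidal functor
$\cQ\to\cC$, whose kernel has square zero and is identified with $M$. Since
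$\cC$ is semisimple, this functor has a linear section $\sigma$. We can choose
natural isomorphisms $\sigma(A)\ot\sigma(B)\to\sigma(AB)$ lifting the identity.
Their failure to be associative is a $3$-cocycle. Its class $[\cQ]\in H^3(M)$ is
compatible with passing to quotients of $M$, and it vanishes exactly when there
is a monoidal section.

Let $B$ be a commutative Artinian local $W$-algebra with residue field $k$. A
{\em deformation} of $\cC$ over $B$ is an additive $B$-linear monoidal category,
with free Hom modules, whose reduction to $k$ is identified with $\cC$.
Equivalently, it is a lift to $B$ of the given solution of the pentagon
equations. A deformation has duals, since evaluations and coevaluations can be
lifted and then normalized.

Let $B'\to B$ be a surjection whose kernel $\fa$ is killed by the maximal ideal.
We use the following standard facts; see \cite{CY,Da} and \cite[\S\S7, 9]{ENO}.

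i) The obstruction to lifting a deformation from $B$ to $B'$ is a class in
$H^4\ot\fa$, compatible with passing to quotients of $\fa$. If it vanishes, the
classes of lifts form a torsor under $H^3\ot\fa$.

ii) For a deformation over $B'$, the obstruction to lifting a pivotal structure
from $B$ to $B'$ is a class in $H^2\ot\fa$. If it vanishes, the lifts form a
torsor under $H^1\ot\fa$.

\noindent
For ii), lift the isomorphisms $Z\to Z^{**}$ arbitrarily on the simple objects.
Their failure to be monoidal is a $2$-cocycle.

\section{Lifting of degenerate fusion categories}

\subsection{The regular representation and averaging}\label{aver}

For $B=k$ or $B=W_2$, let $\cF(B)$ be the category of $\Lambda\times\Lambda$
matrices of free $B$-modules of finite rank. It is rigid monoidal, with
\[ (F\ot G)_{UZ}=\bigoplus_{Y\in\Lambda}F_{UY}\ot_B G_{YZ}. \]
Fix a $W$-linear map $w:K\to W_2$ which lifts $d$ and satisfies $w(Z^*)=w(Z)$.
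The $w(Z)$, $Z\in\Lambda$, are units. Rescaling the standard pivotal structure
by their ratios, we obtain a pivotal structure on $\cF(W_2)$ with left and right
traces
\begin{equation}\label{traces}
 \Tr_l(E)_Z=\sum_U\frac{w(U)}{w(Z)}\tr E_{UZ},\qquad
 \Tr_r(E)_U=\sum_Z\frac{w(Z)}{w(U)}\tr E_{UZ}.
\end{equation}
Here endomorphisms of the unit object are regarded as functions on $\Lambda$.
We give $\cF(k)$ the reduction of this pivotal structure.

The category $\cF(k)$ is that of the linear endofunctors of $\cC$. Left
multiplication is a faithful monoidal functor, as in \cite{H}:
\[ L:\cC\to\cF(k),\qquad L(A)_{UZ}=\Hom(U,AZ). \]
We have $\Hom(L(A),L(B))=I(A,B)$ as coefficient systems. In particular $L$ gives
a monomorphism $\Hom\to I$.

\begin{lemma}\label{piv}
The functor $L$ is pivotal.
\end{lemma}

\begin{proof}
There are two isomorphisms $L(A)\to L(A)^{**}$, one coming from $\cC$ and one
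from $\cF(k)$. It suffices to show that they give the same left trace to every
$E\in I(A,A)$. For the first, the value of this trace at $Z$ is the left partial
trace of $E_Z:AZ\to AZ$ over $A$. Since $Z$ is simple, this is the scalar
\[ \frac{\Tr(E_Z)}{d(Z)}=\sum_U\frac{d(U)}{d(Z)}\tr E_{UZ}. \]
This agrees with (\ref{traces}).
\end{proof}

The next map is the one underlying the proof of Ocneanu rigidity in \cite{ENO}.

\begin{lemma}\label{iota}
The formula
\[ \iota(E)=\sum_{Z\in\Lambda}d(Z)\ptr_Z(E_Z) \]
defines a surjective morphism of coefficient systems $\iota:I\to\Hom$. It
satisfies $\iota(L(f))=Df$.
\end{lemma}

\begin{proof}
The last identity is clear, as are naturality and the compatibility with
tensoring on the left. Surjectivity follows by taking $E$ supported at $Z=\one$.
It remains to treat tensoring on the right.

For $E\in I(A,A)$ we have, by (\ref{traces}),
\[ \Tr(\iota(E))=\sum_{U,Z}d(U)d(Z)\tr E_{UZ}=\sum_Ud(U)^2\Tr_r(E)_U . \]
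Now let $E\in I(A,B)$ and $g:BY\to AY$. By Lemma \ref{piv}, the endomorphisms
$L(g)\circ(E\ot Y)$ and $L(\ptr_Y g)\circ E$ have the same right trace. Therefore
\[ \Tr\big(g\circ\iota(E\ot Y)\big)=\Tr\big(\ptr_Y(g)\circ\iota(E)\big)
   =\Tr\big(g\circ(\iota(E)\ot1_Y)\big). \]
Since $g$ is arbitrary, $\iota(E\ot Y)=\iota(E)\ot1_Y$.
\end{proof}

If $D\ne0$, the unit of $\cZ(\cC)$ is thus a summand of $I$. By Lemma \ref{ext}
we recover the vanishing of $H^n$ for $n>0$.

\subsection{The degenerate case}\label{canon}

In this subsection $D=0$. The failure of $w$ to be multiplicative defines a
$k$-valued bilinear form $\eta$ on $K/pK$ by
\begin{equation}\label{eta}
 w(ab)-w(a)w(b)=p\,\eta(a,b).
\end{equation}
Put $\partial(a)=\eta(a,R)$. Since $\iota\circ L=0$, the map $\iota$ induces
$\bar\iota:I/\one\to\one$ in $\cZ(\cC)$.

\begin{prop}\label{def}
There is a deformation $\cE$ of $\cC$ over $k[\eps]$ with the following
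properties.

i) Its class lies in the image of $\bar\iota_*:H^3(I/\one)\to H^3$.

ii) The pivotal structure of $\cC$ lifts to $\cE$, with left dimension character
$d+\eps\partial$.
\end{prop}

\begin{proof}
Let $\cP$ be the fibre product of $L:\cC\to\cF(k)$ and the reduction functor
$\cF(W_2)\to\cF(k)$. An object of $\cP$ consists of $A\in\cC$, $F\in\cF(W_2)$
and an isomorphism $F/pF\cong L(A)$. A morphism is a pair $(f,\tilde f)$ such
that $\tilde f$ reduces to $L(f)$. This is an additive $W_2$-linear monoidal
category. By Lemma \ref{piv} it is pivotal, and both projections are pivotal
functors.

The projection $\cP\to\cC$ is full and essentially surjective, because free
modules and their maps lift. Its kernel consists of the pairs $(0,p\tilde E)$,
where $\tilde E$ is any morphism of $\cF(W_2)$. Such a pair is determined by the
reduction $E$ of $\tilde E$, and determines it. Hence the kernel has square zero
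and is the coefficient system $I$.

The multiple $p\cdot(f,\tilde f)$ is the element $L(f)$ of this kernel.
Therefore $\cQ=\cP/p\cP$ is $k$-linear, and it is an extension of $\cC$ by
$I/\one$. By Lemma \ref{iota}, $\ker\bar\iota$ is a tensor ideal of $\cQ$. Put
\[ \cE=\cQ/\ker\bar\iota . \]
This is an extension of $\cC$ by $\Hom$, with class $\bar\iota_*[\cQ]$.

For a morphism $h$ of $\cE$ lying over $f$, define $\eps h$ to be the element
$f$ of the kernel $\Hom$. Composition and tensor product become
$k[\eps]$-bilinear. The kernel and the image of $\eps$ coincide, so the Hom
modules are free. Thus $\cE$ is a deformation, and i) holds.

As a quotient of $\cP$, the category $\cE$ is pivotal. By (\ref{traces}) and
(\ref{eta}), the left dimension in $\cP$ of an object over $A$ is the function
\[ Z\longmapsto\frac{w(AZ)}{w(Z)}=w(A)+p\,\frac{\eta(A,Z)}{d(Z)} . \]
The first term is a scalar multiple of the identity, and it becomes $d(A)$ in
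$\cE$. The second lies in $I(\one,\one)$, where $\iota$ sends a function $h$ to
$\sum_Zd(Z)^2h(Z)$. So it becomes
$\eps\sum_Zd(Z)\eta(A,Z)=\eps\,\partial(A)$. This proves ii).
\end{proof}

We write $\Omega$ for the syzygy operator of $\cZ(\cC)$, and $\sHom$ for
morphisms modulo those which factor through a projective object. For finite
groups, a non-zero product with the Tate class of degree $-1$ forces periodicity;
compare \cite{BC}. The morphism $\bar\iota$ plays the role of this class.

\begin{theorem}\label{period}
Suppose that $D=0$, $H^1=0$ and $\partial\ne0$. Then $\Omega^4\one\cong\one$ in
$\cZ(\cC)$, and
\[ \dim H^n=\begin{cases}1,&n\equiv0,3\pmod4,\\ 0,&n\equiv1,2\pmod 4.\end{cases} \]
The space $H^3$ is spanned by $[\cE]$.
\end{theorem}

\begin{proof}
Suppose that $[\cE]=0$. Then $\cE$ is the trivial deformation. Since $H^1=0$,
the only lift of the pivotal structure to the trivial deformation is the constant
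one, whose dimension character is $d$. This contradicts $\partial\neq0$. Hence
$[\cE]\ne0$.

By Lemma \ref{ext} we may write $I=P\oplus P'$, where $P$ is an injective hull
of the subobject $\one$. Both summands are projective. We have
$H^3(M)=\sHom(\Omega^3\one,M)$. So Proposition \ref{def} gives a morphism
\[ u:\Omega^3\one\longrightarrow P/\one=\Omega^{-1}\one \]
such that $\bar\iota\circ u$ does not factor through a projective object. In
particular $P\ne\one$ and $\iota|_P\ne0$. Since $P$ is indecomposable, its top is
$\one$. Thus $\rad P=\Omega\one$, and $\iota$ vanishes on $\rad P$.

By \cite[Proposition V.5.5]{ARS} there is an almost split sequence
\begin{equation}\label{AR}
 0\to\rad P\to P\oplus(\rad P/\one)\to P/\one\to0
\end{equation}
with the natural maps. If $u$ were not a split epimorphism, it would factor
through the middle term. Since $\bar\iota$ vanishes on $\rad P/\one$, the
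composite $\bar\iota\circ u$ would then factor through $P$. So $u$ is a split
epimorphism. As $\Omega^3\one$ is indecomposable, $u$ is an isomorphism, and
$\Omega^4\one\cong\one$.

It follows that $H^{n+4}\cong H^n$ for $n\ge1$, and that
$H^4=\sHom(\one,\one)=k$. The space $H^3\cong\sHom(P/\one,\one)$ has dimension at
most one, because $P$ has simple top. It contains $[\cE]\ne0$.

Finally, (\ref{AR}) shows that $\tau^{-1}\Omega\one=\Omega^{-1}\one$ for the
Auslander--Reiten translate $\tau$. The Auslander--Reiten formula
$\Ext^1(M,N)\cong\sHom(\tau^{-1}N,M)^*$ gives
\[ H^2\cong\Ext^1(\Omega^2\one,\Omega\one)
   \cong\sHom(\Omega^{-1}\one,\Omega^2\one)^*
   \cong\sHom(\Omega^3\one,\Omega^2\one)^*\cong(H^1)^*=0. \qedhere\]
\end{proof}

\subsection{The lifting theorem}\label{lift}

We now drop the assumption $D=0$.

\begin{defi}
We call $\cC$ {\em regular} if there is a ring decomposition $K=\cO\times K'$
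such that $\cO$ is a commutative discrete valuation ring and $d:K\to k$ factors
through $\cO$.
\end{defi}

The ring $\cO$ is finite and free over $W$, with residue field $k$. If $\pi$ is
a uniformizer and $e$ is the rank of $\cO$, then $\cO=W[\pi]$ and $\pi^e=pv$ for
a unit $v$ of $\cO$. The ring $K'$ is arbitrary and need not be commutative.

\begin{lemma}\label{reg}
Let $\cC$ be regular.

i) If $e=1$, then $D\ne0$.

ii) If $e\ge2$, then $D=0$ and $\partial(\pi)\ne0$.

iii) If $p$ is odd, then $H^1=0$.
\end{lemma}

\begin{proof}
By (\ref{R}), the non-zero element $R$ lies in $\cO/p\cO$ and is killed by $\pi$.
Hence $R=c\,\pi^{e-1}$ with $c\in k^\times$. So $D=d(R)$ is non-zero exactly when
$e=1$.

If $e\ge2$, then $w(\pi)$ and $w(\pi^{e-1})$ are both divisible by $p$. Thus
\[ p\,\eta(\pi,\pi^{e-1})=w(\pi^e)=p\,w(v), \]
and $\partial(\pi)=c\,d(v)\ne0$. This proves i) and ii).

In iii) we may assume $e\ge2$. Consider the $W$-linear derivations $K\to k$ at
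the point $d$. They vanish on $K'$ and are determined by their value at $\pi$.
By Proposition \ref{def}, $\partial$ is one of them, so all are multiples of
$\partial$.

Our choice of $w$ gives $\eta(a^*,b^*)=\eta(b,a)$. Moreover $R^*=R$, and $R$
lifts to an element of $\cO$, which is central in $K$. Hence
\[ \partial(a^*)=\eta(R,a)=\eta(a,R)=\partial(a). \]
On the other hand, $s\in H^1$ defines the derivation $Z\mapsto s(Z)d(Z)$, which
changes sign under duality. As $p$ is odd, $s=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\cC$ be a regular spherical fusion category over $k$. If $p=2$, assume that
$\cC$ has no faithful $\mathbb Z/2$-grading.

i) The category $\cC$ lifts to a pivotal category over $\cO$ whose dimension
character is the projection $K\to\cO$. In particular, there is a fusion category
in characteristic zero with the same fusion rules as $\cC$.

ii) This lift is universal. That is, for every commutative Artinian local
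$W$-algebra $B$ with residue field $k$, base change is a bijection from the
$W$-algebra maps $\cO\to B$ to the equivalence classes of deformations of $\cC$
over $B$.
\end{theorem}

\begin{proof}
If $e=1$, then $\cO=W$ and $H^n=0$ for all $n>0$. This is the case treated in
\cite{ENO}.

Let $e\ge2$. By Lemma \ref{reg}, Theorem \ref{period} applies. Since
$H^1=H^2=0$, the pivotal structure lifts uniquely to every deformation. A
deformation over $B$ therefore has a left dimension character $K\to B$,
compatible with base change. It lifts $d$, so it sends the unit of $\cO$, an
idempotent of $K$, to $1$. Hence it factors through a $W$-algebra map
\[ \chi:\cO\to B . \]

i) For $n\ge2$ we construct compatible deformations $\cC_n$ over $\cO/\pi^n$ for
which $\chi$ is the projection. For $\cE$ we have
$\chi(\pi)=\eps\,\partial(\pi)\ne0$. So $\chi$ identifies $\cO/\pi^2$ with
$k[\eps]$, and we take $\cC_2=\cE$.

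Suppose that $\cC_n$ is given. We compare relations with obstructions, as in
\cite{M}. Let $S=W[[t]]$ and $\fn=(p,t)$. Let $J$ be the kernel of the map
$S\to\cO/\pi^n$ with $t\mapsto\pi$. Then $J\subset(p,t^2)$. The ideal $J$ has
height two, so it is not principal, and
\[ \dim_kJ/\fn J\ge2 . \]
The obstruction to lifting $\cC_n$ to $S/\fn J$ lies in $H^4\ot J/\fn J$. Since
$\dim H^4=1$, it is a single vector of $J/\fn J$. Choose a hyperplane
$J'/\fn J$ containing this vector. Then $\cC_n$ lifts to $B=S/J'$, a ring of
length $n+1$.

The map $\chi:\cO\to B$ of this lift satisfies $\chi(\pi)\equiv t$ modulo $J$.
Hence $p$ and $\chi(\pi)$ generate the maximal ideal of $B$, and $\chi$ is
surjective. Comparing lengths, $\chi$ identifies $\cO/\pi^{n+1}$ with $B$,
compatibly with the projections to $\cO/\pi^n$. This gives $\cC_{n+1}$.

In the limit we obtain a solution of the pentagon equations over $\cO$, with
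duals and a pivotal structure. Extending scalars to an algebraic closure of the
fraction field gives a fusion category with the same fusion rules.

ii) The base change along a map $\cO\to B$ has this map as its character $\chi$.
It remains to show that a deformation is determined by $\chi$. We use induction
on the length.

Let $B'\to B$ be a surjection with kernel of length one. Take two deformations
over $B'$ with the same $\chi$. By induction we may identify their reductions to
$B$. Together they form a deformation over
\[ B'\times_BB'\cong B'\times_kk[\eps]. \]
Its image over $k[\eps]$ represents their difference in $H^3$, and has the
constant dimension character $d$. Every non-zero class in $H^3$ is obtained from
$\cE$ by rescaling $\eps$, so its dimension character is not constant. Hence the
difference is zero.
\end{proof}

\begin{cor}
Suppose that a commutative fusion ring is a product of rings of integers of
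number fields and has no faithful $\mathbb Z/2$-grading. If it is the
Grothendieck ring of a spherical fusion category in some positive
characteristic, then it is the Grothendieck ring of a fusion category in
characteristic zero.
\end{cor}

\begin{proof}
The ring $K$ is a product of discrete valuation rings, so Theorem \ref{main}
applies.
\end{proof}

\begin{ex}
For $p\ge5$, the even part of the Verlinde category $\mathrm{Ver}_p$ has
Grothendieck ring $\mathbb Z[2\cos(2\pi/p)]$. It is degenerate and regular. Here
Theorem \ref{main} recovers the familiar lift coming from quantum $SL_2$.
\end{ex}

\begin{ex}
Let $p$ be odd, and let $G$ be a group of order $n$ prime to $p$. In both of the
following cases $d$ is trivial on $G$, and we consider the factor of $K$ cut out
by the central idempotent $\frac1n\sum_gg$.

For the near-group rules $gX=Xg=X$, $X^2=\sum_gg+mX$, this factor is
$W[x]/(x^2-mx-n)$. So every spherical category with these rules lifts if
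$p^2\nmid m^2+4n$.

For $G$ abelian of odd order and the Haagerup--Izumi rules $gX=Xg^{-1}$,
$X^2=1+\sum_ggX$, the factor is $W[x]/(x^2-nx-1)$. So every spherical category
with these rules lifts if $p^2\nmid n^2+4$. In particular, the spherical
categories with the Haagerup fusion rules in characteristic $13$ are degenerate,
and all of them lift to $W[\sqrt{13}]$.
\end{ex}

\subsection{Categories of rank two}\label{rank}

\begin{theorem}\label{two}
Let $\cC$ be a pivotal fusion category over $k$ with two simple objects $\one$
and $X$, and $X\ot X\cong\one\oplus mX$. If $m\ge2$, then either $p$ is odd and
$p^2\mid m^2+4$, or $p=2$ and $4\mid m$.
\end{theorem}

\begin{proof}
Suppose that $m\ge2$ and that neither alternative holds. Since $X$ is self-dual,
$\cC$ is spherical. Since $X$ occurs in $X\ot X$, there is no non-trivial
grading. We have $K=W[x]/(f)$ with $f=x^2-mx-1$, and there are three cases.

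If $p\nmid m^2+4$, then $f$ has distinct roots modulo $p$, and $K=W\times W$.

If $p$ is odd and divides $m^2+4$ exactly once, then
$f=(x-m/2)^2-(m^2+4)/4$ is an Eisenstein polynomial in $x-m/2$.

If $p=2$ and $m\equiv2\pmod4$, then $f=(x-1)^2+(2-m)(x-1)-m$ is an Eisenstein
polynomial in $x-1$.

In each case $\cC$ is regular. By Theorem \ref{main} there is a fusion category
with the same fusion rule over an algebraically closed field of characteristic
zero. By Ostrik's theorem \cite{O}, such a category has $m\le1$. This is a
contradiction.
\end{proof}

\begin{rem}
For the remaining pairs $(p,m)$ the polynomial $f$ has a root modulo $p^2$. We
may then choose $w$ multiplicative, so that $\partial=0$. The dimensions no
longer detect the class $[\cE]$, and Theorem \ref{period} does not apply.
\end{rem}

\section{Appendix: The cohomology of coefficient systems}

We prove Lemma \ref{ext}. For $U\in\cC$ put
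\[ I_U(A,B)=\Nat(A\ot-,\,B\ot-\ot U). \]
This is a coefficient system, by the same formulas as for $I=I_{\one}$.

Let $M(A,B)=\Hom(A,BN)$ with $N$ central. A morphism $\Phi:M\to I_U$ gives maps
\[ \varphi:M(A,B)\to\Hom(A,BU),\qquad\varphi(E)=\Phi(E)_{\one}, \]
which are natural and commute with tensoring on the left. Conversely, every such
$\varphi$ gives a morphism $\Phi$ by $\Phi(E)_Z=\varphi(E\ot Z)$, and these
constructions are mutually inverse. By the Yoneda lemma, $\varphi$ is induced by
a unique morphism $N\to U$. Thus
\[ \Hom_{\cZ(\cC)}(M,I_U)\cong\Hom_{\cC}(N,U). \]
Since $\cC$ is semisimple, $I_U$ is injective. The identity of $N$ corresponds to
a monomorphism $M\to I_N$.

A cochain is an arbitrary family of values on simple objects. Hence
$M\mapsto C^n(M)$ is exact, and the $H^n(M)$ form a $\delta$-functor. The space
$H^0(M)$ consists of the $E\in M(\one,\one)$ with $A\ot E=E\ot A$ for all $A$,
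so it equals $\Hom_{\cZ(\cC)}(\one,M)$.

For $E\in C^n(I_U)$ with $n\ge1$, put
\[ (hE)(A_1,\dots,A_{n-1})_Z=E(A_1,\dots,A_{n-1},Z)_{\one}. \]
Comparing terms gives $h\delta E=\delta hE+(-1)^{n+1}E$. Hence $H^n(I_U)=0$ for
$n\ge1$. The $\delta$-functor is therefore effaceable, and it coincides with
$\Ext^n_{\cZ(\cC)}(\one,-)$. \qed

\end{document}
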